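# A short proof of the Carocci–Nabijou theorem on rubber tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carocci and Nabijou proved that the rubber torus acts on a logarithmic expansion of a normal crossings pair, and that its action on each stratum of the central fibre is given by a tropical position map $\varphi$. We give a direct proof without stacks, logarithmic structures or a separate toric case. The fibres of a stratum have coordinates $t^{m\circ\varphi}/x^m$, where the $x_i$ are local equations of the divisor and $t$ denotes the coordinates on the base. The theorem is read off from these monomials.

## 1. Previous work and what is new

For a smooth divisor, the rubber action appears in J. Li's expanded degenerations [L]. The general theorem is due to Carocci and Nabijou [CN1, Theorems A and 1.8]. Rubber actions have since been used for configuration spaces [N, M]. The companion paper [CN2] uses Artin fans to show that each component of an expansion restricts to a toric variety bundle over the interior of the stratum below it.

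The simplest proof of the theorem known to me is the original one. It has four stages.

1. Prove the theorem for toric varieties, using their dense torus [CN1, Theorems 1.5 and 1.6].
2. Cover a general pair by open sets mapping to Artin cones, and descend the toric action to a quotient stack over each cone.
3. Transfer these actions through cartesian squares of stacks, check compatibility with face inclusions, and glue.
4. Identify the principal bundles of strata as pullbacks of their toric counterparts.

What is new here is the proof. It works on the expansion itself, using only the affine charts that define it and the monomial equations of its strata. The action is translation on a dense open set, and it extends because the chart rings are generated by eigenfunctions. One formula then gives the bundle structure, the structure group and the rubber weights together.

The argument also shows that the rubber action is unique. It constructs the torus action on the closed components to which Theorem A refers, and does so for every closed stratum of the central fibre.

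No result of [CN1] or [CN2] is used. The position map is Carocci and Nabijou's idea, and identity (3) below is dual to their computation of a quotient lattice. The coordinates generalise the familiar coordinate $t/x$ on the deformation to the normal cone. The lemma in §3 is a form of the standard correspondence between torus actions and gradings.

## 2. Definitions and statement

We work over an algebraically closed field $k$. Varieties are integral and separated. For a cone $\gamma$ with lattice $N_\gamma$, write $M_\gamma$ for the dual lattice and $T_\gamma=N_\gamma\otimes\mathbb G_m$ for the torus.

Let $X$ be a smooth variety and $D$ a normal crossings divisor whose tropicalisation $\Sigma$ is a cone complex, as in [CN1, Definition 1.2]. Thus the crossings are simple; §4 discusses other pairs. A locally closed stratum $X_\sigma^\circ$ of codimension $r$ corresponds to a cone $\sigma=\mathbb R_{\ge0}^r$ of $\Sigma$, with one coordinate for each component of $D$ containing the stratum.

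Let $\tau$ be a strictly convex, full-dimensional rational polyhedral cone. Let $U_\tau$ be its affine toric variety, with fixed point $0$. The **rubber torus** is by definition $T_\tau$. We write its characters as $t^b$, for $b\in M_\tau$.

### Tropical expansions and position maps

A *tropical expansion* is a cone complex $\Upsilon$ subdividing all or part of $\Sigma\times\tau$, with the induced lattices. Each cone $\omega$ is required to map onto a face of $\tau$, and $N_\omega$ onto the lattice of that face.

The cones mapping onto $\tau$ are written $\omega_P$, where the polyhedron $P$ is the fibre over a fixed interior point of $\tau$. Let $\sigma_P$ be the smallest cone of $\Sigma$ with $\omega_P\subseteq\sigma_P\times\tau$, and put $X_P^\circ=X_{\sigma_P}^\circ$. The directions along $P$ form the saturated sublattice
$$K_P=\{g\in N_{\sigma_P}:(g,0)\in N_{\omega_P}\}.$$
Put $N_{\theta_P}=N_{\sigma_P}/K_P$, and let $\theta_P$ be the image of $\sigma_P$. Then $M_{\theta_P}=K_P^\perp\subseteq M_{\sigma_P}$.

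Every $f\in N_\tau$ lifts to some $(g,f)\in N_{\omega_P}$, and $g$ is unique modulo $K_P$. The **position map** is the linear map $\varphi_P(f)=g \bmod K_P$. Equivalently,
$$N_{\omega_P}=\{(g,f): g \bmod K_P=\varphi_P(f)\}.\tag{1}$$
It sends $\tau$ into $\theta_P$, because $\omega_P$ maps onto $\tau$. We also write $\varphi_P$ for the induced homomorphism $T_\tau\to T_{\theta_P}$. For a vertex $v$ we have $K_v=0$ and $\theta_v=\sigma_v$, and $\varphi_v(f)$ is the position of $v$ in the fibre over $f$.

### The expansion

The subdivision defines a modification
$$(\rho,\pi):\mathcal X\to X\times U_\tau .$$
Here $\mathcal X$ is a variety, and the map is an isomorphism over $(X\setminus D)\times T_\tau$. We recall the standard construction [KKMS, Chapter II, §2].

A *patch of type $\sigma$* is an affine open set $V=\operatorname{Spec}A\subseteq X$ meeting exactly the strata indexed by faces of $\sigma$, together with equations $x_1,\dots,x_r\in A$ for the components of $D$ containing $X_\sigma^\circ$, such that $x:V\to\mathbb A^r$ is smooth. Every point of $X_\sigma^\circ$ lies in such a patch.

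Over $V$, the expansion is the base change along $x$ of the toric modification of $\mathbb A^r\times U_\tau$ given by $\Upsilon$. So it has one affine chart for each cone $\omega\subseteq\sigma\times\tau$ of $\Upsilon$, with ring
$$R_\omega=A\otimes_{k[x_1,\dots,x_r]}k\big[\,x^at^b:(a,b)\in M_\sigma\oplus M_\tau\text{ is nonnegative on }\omega\,\big].\tag{2}$$

The strata of $\mathcal X$ are locally the preimages of the torus orbits. Those in the central fibre $\pi^{-1}(0)$ correspond to the cones $\omega_P$. They are written $Y_P^\circ$, with closures $Y_P$, and the irreducible components of the central fibre are the $Y_v$.

Write $\omega_P^\perp$ for the lattice of exponents vanishing on $\omega_P$. The usual description of torus orbits [F, §3.1] says the following.

- The stratum $Y_P^\circ$ lies over $X_P^\circ$, and meets only charts for which $\omega_P$ is a face of $\omega$.
- Over $V$, it is the closed subscheme of $\operatorname{Spec}R_{\omega_P}$ cut out by the monomials whose exponents are not in $\omega_P^\perp$.

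**Theorem.**

**(a)** *There is a unique action of $T_\tau$ on $\mathcal X$ for which $\pi$ is equivariant and $\rho$ is invariant. This is the rubber action.*

**(b)** *Each $\rho:Y_P^\circ\to X_P^\circ$ is canonically a principal $T_{\theta_P}$-bundle. The rubber torus preserves $Y_P^\circ$ and acts on it through $\varphi_P:T_\tau\to T_{\theta_P}$.*

**(c)** *The action of $T_{\theta_P}$ extends uniquely to $Y_P$, and the rubber torus acts on $Y_P$ through $\varphi_P$. In particular, it acts on each component $Y_v$ through $\varphi_v:T_\tau\to T_{\sigma_v}$.*

Parts (a) and (b) give [CN1, Theorem 1.8], and part (c) gives [CN1, Theorem A].

## 3. Proof

Suppose a torus $T$ acts on a dense open subset of a variety $Z$. Call $h\in k(Z)$ an *eigenfunction of weight $\chi$* if $h(\lambda z)=\chi(\lambda)h(z)$, where $\chi$ is a character of $T$.

**Lemma.** *If $Z$ is covered by affine open sets whose rings are generated by eigenfunctions, then the action extends uniquely to $Z$ and preserves these open sets.*

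*Proof.* Regard the action as a rational map $\alpha:T\times Z\dashrightarrow Z$. Each of the given rings $R$ satisfies $\alpha^*R\subseteq k[T]\otimes R$. So $\alpha$ restricts to a morphism $T\times\operatorname{Spec}R\to\operatorname{Spec}R$, and is therefore defined everywhere. Uniqueness and the action axioms follow because morphisms of varieties that agree on a dense open set are equal. ∎

**Proof of (a).** The two conditions force $T_\tau$ to act on $(X\setminus D)\times T_\tau$ by translation in the second factor. For this action, elements of $A$ have weight $0$ and $x^at^b$ has weight $b$. These functions generate the rings (2), so the action extends uniquely by the lemma. The two conditions hold on all of $\mathcal X$ by density.

**Proof of (b).** By (1), an exponent $(a,b)\in M_{\sigma_P}\oplus M_\tau$ vanishes on $\omega_P$ exactly when $a$ kills $K_P$ and $b=-a\circ\varphi_P$. Putting $m=-a$, we see that the monomials with exponent in $\omega_P^\perp$ are exactly
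$$z_m=\frac{t^{\,m\circ\varphi_P}}{x^m},\qquad m\in M_{\theta_P}.\tag{3}$$

Take a patch $V$ of type $\sigma_P$. The ring of $Y_P^\circ$ over $V$ is obtained from $R_{\omega_P}$ by setting all other monomials to zero. These include every $x_i$, since by minimality no coordinate of $\sigma_P$ vanishes identically on $\omega_P$. The ring is therefore
$$A/(x_1,\dots,x_r)\ \otimes_k\ k[z_m:m\in M_{\theta_P}],$$
whose second factor is the group algebra of $M_{\theta_P}$. That is,
$$Y_P^\circ|_V\cong(X_P^\circ\cap V)\times T_{\theta_P},\tag{4}$$
with $z_m$ corresponding to the character $m$.

On the overlap with another such patch we have $x_i'=u_ix_i$, where the $u_i$ are units on the overlap. Hence $z_m'=u^{-m}z_m$. So the trivialisations (4) differ by translations, and they define a principal $T_{\theta_P}$-bundle structure independent of all choices.

The rubber action preserves $Y_P^\circ$, since it preserves the charts and the equations of $Y_P^\circ$ are monomials. It fixes the first factor of (4). By (3), an element $\lambda\in T_\tau$ multiplies $z_m$ by
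$$\lambda^{m\circ\varphi_P}=\varphi_P(\lambda)^m.$$
Thus $\lambda$ acts as translation by $\varphi_P(\lambda)$.

**Proof of (c).** By (b), $Y_P^\circ$ is irreducible, so $Y_P$ is a variety. In any chart (2) meeting $Y_P$, its ring is generated by $A$ and the monomials of that chart with exponent in $\omega_P^\perp$. Elements of $A$ are $T_{\theta_P}$-invariant.

Inverting those $x_i$ that do not vanish on $X_P^\circ$ gives a patch of type $\sigma_P$. Over this patch, each of the generating monomials is some $z_m$ times a unit pulled back from the patch. So all the generators are $T_{\theta_P}$-eigenfunctions, and the lemma extends the action to $Y_P$. The identity $\lambda\cdot y=\varphi_P(\lambda)\cdot y$ holds on $Y_P^\circ$ by (b), and hence on $Y_P$ by density. ∎

## 4. Remarks

None of these remarks is needed for the proof.

**Examples.** For a smooth divisor with vertices at $e_1$ and $e_1+e_2$, formula (3) gives the coordinates $t_1/x$ and $t_1t_2/x$. Their weights are $(1,0)$ and $(1,1)$, as in [CN1, Example 4.1].

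In $\mathbb R_{\ge0}^2$, the edge from $(0,0)$ to $(e,e)$ has coordinate $x_2/x_1$, so its join divisor is fixed pointwise. The edge from $(0,e)$ to $(e,e)$ has coordinate $t/x_2$, so the action on its join divisor is nontrivial. This recovers [CN1, Example 4.2].

**The bundle and the sign.** Let $F\to X_P^\circ$ be the bundle of tuples $(c_1\,dx_1,\dots,c_r\,dx_r)$ of nonzero conormal vectors to the components of $D$ containing $X_P^\circ$. Under $x_i'=u_ix_i$, the function $c^m$ is multiplied by $u^{-m}$, just as $z_m$ is. Hence there is a canonical isomorphism
$$Y_P^\circ\cong F/(K_P\otimes\mathbb G_m).$$

Our identification of the structure group agrees with that of [CN1]: the map $m\mapsto(-m,m\circ\varphi_v)$ is dual to the map $(g,f)\mapsto\varphi_v(f)-g$ in the proof of their Theorem 1.5. Using normal vectors in place of conormal vectors would invert the structure group and replace $\varphi_P$ by $-\varphi_P$.

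**Toroidal pairs.** The same proof applies to toroidal pairs with Zariski-local smooth charts $V\to U_\sigma$, including singular toric varieties. Replace $\mathbb A^r$ by $U_\sigma$, and the $x_i$ by the nonconstant monomials of $U_\sigma$. Corresponding monomials of two patches again differ by units, since they have the same divisor. In (c), the smaller patch comes from localising $U_\sigma$ at the face $\sigma_P$ and splitting off a torus factor.

**Self-intersections.** If $D$ has non-simple normal crossings, the theorem applies on an étale cover of $X$ on which $D$ becomes simple. By the uniqueness in (a), the rubber actions agree on overlaps and descend. So (a) holds globally, and (b) and (c) hold étale locally on $X$. If the branches of $D$ have no monodromy along $X_P^\circ$, the proof of (b) with étale patches gives (b) as stated.

With monodromy, (b) as stated can fail. In characteristic different from $2$, take $X=\mathbb G_m\times\mathbb A^2$ with coordinates $(w,y_1,y_2)$, and $D=\{y_1^2=wy_2^2\}$. Blow up $\{y_1=y_2=t=0\}$ in $X\times\mathbb A^1$. The open stratum of the exceptional divisor is
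$$\{w(\eta_1^2-w\eta_2^2)\ne0\}\subseteq\mathbb A^3,\qquad \eta_i=y_i/t.$$
Its group of units modulo constants has rank $2$. A principal $\mathbb G_m^2$-bundle over $\mathbb G_m$ is trivial, so for such a bundle the rank would be $3$.

## References

[CN1] F. Carocci and N. Nabijou, *Rubber tori in the boundary of expanded stable maps*, J. London Math. Soc. **109** (2024), no. 3. arXiv:2109.07512.

[CN2] F. Carocci and N. Nabijou, *Tropical expansions and toric variety bundles*, arXiv:2207.12541.

[F] W. Fulton, *Introduction to Toric Varieties*, Annals of Mathematics Studies 131, Princeton University Press, 1993.

[KKMS] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Mathematics 339, Springer, 1973.

[L] J. Li, *Stable morphisms to singular schemes and relative stable morphisms*, J. Differential Geom. **57** (2001), 509–578.

[M] S. C. Mok, *Logarithmic Fulton–MacPherson configuration spaces*, arXiv:2503.17563.

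[N] N. Nabijou, *Toric configuration spaces: the bipermutahedron and beyond*, Math. Z. **308** (2024), no. 4. arXiv:2306.03215.
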